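\documentclass[10pt,leqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remarks}[theorem]{Remarks}
\numberwithin{equation}{section}

\renewcommand{\div}{\operatorname{div}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\ip}[2]{\langle#1,#2\rangle}
\newcommand{\Z}{\mathbb{Z}}

\title[Hyper-viscous Navier-Stokes and primitive equations]
{A short proof of well-posedness for hyper-viscous Navier-Stokes and primitive equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
On the three-dimensional torus, let the diffusion in the Navier-Stokes or primitive equations be $-\nu\Delta+\varepsilon(-\Delta)^l$ or $-\nu\Delta+\varepsilon(-\Delta_H)^l$, where $\Delta_H$ is the horizontal Laplacian. Extending a theorem of Lions, Hussein showed that weak solutions with data in $L^2$ are unique for suitable $l$, satisfy the energy equality, and have strongly convergent subsequences as $\varepsilon\to0$. We give a short, self-contained proof of these results. A single H\"older-Sobolev estimate makes the energy method for two-dimensional flow applicable, and a single compactness argument gives both existence and convergence. Neither maximal regularity nor weak-strong uniqueness is needed. For the primitive equations with full hyper-viscosity, the proof lowers the exponent from $8/5$ to $3/2$.
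\end{abstract}

\maketitle

\section{Introduction}

This note concerns weak solutions with initial data in $L^2$ for two models of viscous flow in three dimensions: the Navier-Stokes equations and their hydrostatic approximation, the primitive equations. Both are posed on a torus, and the diffusion is reinforced by a full or a horizontal hyper-viscous term,
\[
A=-\nu\Delta+\varepsilon(-\Delta)^l\qquad\text{or}\qquad
A=-\nu\Delta+\varepsilon(-\Delta_H)^l,\qquad \Delta_H=\partial_x^2+\partial_y^2 .
\]
The horizontal variant is used in weather models, see the references in \cite{Hus}.

Lions \cite{Lio} proved that full hyper-viscosity with $l=5/4$ makes weak solutions of the Navier-Stokes equations unique. Hussein \cite{Hus} obtained the same conclusion for the primitive equations with $l=8/5$, and for both systems with horizontal hyper-viscosity and $l=2$. He also proved strong convergence along a subsequence as $\varepsilon\to0$. His proof constructs local strong solutions from maximal $L^2$-regularity, the mixed derivative theorem and a contraction argument, continues them in time, and then establishes weak-strong uniqueness. The limit $\varepsilon\to0$ is treated separately, by a Fourier transform in time and the Aubin-Lions lemma.

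Our aim is to prove the two main theorems of \cite{Hus} using only Sobolev embeddings, the Arzel\`a-Ascoli theorem, Picard iteration and Gr\"onwall's inequality. The shorter proof also gives a little more. First, $l=3/2$ suffices for the primitive equations with full hyper-viscosity, a case which is discussed but left unresolved in \cite[Section 3]{Hus}. Second, uniqueness holds without assuming the energy inequality.

The method is as follows. Let $\psi$ be the unknown, $u(\psi)=(v,w)$ the associated velocity field, and $V=D(A^{1/2})$. Uniqueness, time regularity and the energy equality all follow in a few lines from
\begin{equation}\label{eq:intro}
\Big|\int_\Omega\big(u(\psi)\cdot\nabla\varphi\big)\cdot\psi\Big|
\le K\norm{\psi}_{L^2}\norm{\psi}_V\norm{\varphi}_V ,
\end{equation}
which is the inequality behind the two-dimensional Navier-Stokes theory. In Lions' case it is immediate. In the other three cases we split the transport term into $v\cdot\nabla_H\varphi$ and $w\,\partial_z\varphi$. The first part needs only the usual isotropic estimate. In the second, incompressibility bounds $w$ uniformly in $z$, so it is enough to apply H\"older's inequality with exponents $4,4,2$ on each horizontal plane. The three positions of the exponent $2$ serve the three kinds of diffusion:
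\[
\begin{array}{l|ccc}
 & w & \partial_z\varphi & \psi\\ \hline
\text{full hyper-viscosity, } l=3/2 & L^4 & L^4 & L^2\\
\text{horizontal hyper-viscosity, } l=2 & L^4 & L^2 & L^4\\
\text{limit equation, } \varepsilon=0 & L^2 & L^4 & L^4
\end{array}
\]
No fractional regularity in $z$ enters this step, and none in time is needed anywhere. Existence and the limit $\varepsilon\to0$ are two applications of the same compactness statement.

The general scheme is classical. The compactness argument for Fourier coefficients is Hopf's \cite{Hop}. The passage from \eqref{eq:intro} to uniqueness is that of Ladyzhenskaya \cite{Lad} and Lions and Prodi \cite{LP}, and for $l=5/4$ it amounts to the argument of Lions \cite{Lio}. Bounding $w$ by a vertical integral and then estimating anisotropically is a standard device for the primitive equations, see \cite{GMR,CT}. For $w\,\partial_z\varphi$, the second row of the table already occurs in the proof of \cite[Lemma 4.6]{Hus}. Our contribution is to reduce the theorems to Lemma~\ref{lem:split} and Proposition~\ref{prop:comp}, together with the exponent $3/2$, which we have not found in the literature.

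Among related results, the limit $\varepsilon\to0$ for the Navier-Stokes equations with full hyper-viscosity is studied in \cite{Lio,GP,You}, and horizontal hyper-diffusion in a planetary geostrophic model in \cite{CTZ}. The abstract theory of Agresti and Veraar \cite{AV} yields well-posedness in the class $L^2(0,T;V)\cap C([0,T];L^2)$ once suitable estimates on the non-linearity are supplied, but it again rests on maximal regularity. For the primitive equations without hyper-viscosity, weak solutions exist by \cite{LTW} and strong solutions are global by \cite{CT}. Uniqueness of weak solutions has recently been proved in two dimensions \cite{LLTW}. In three dimensions we know of it only under additional assumptions, see \cite{BI} and the references there.

Section~\ref{sec:pre} fixes the setting, Section~\ref{sec:main} states the theorems, and Section~\ref{sec:proofs} proves them.

\section{Preliminaries}\label{sec:pre}

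Let $G=(0,1)^2$ and $\Omega=G\times(-1,1)$, with coordinates $(x,y)\in G$ and $z\in(-1,1)$. All functions are periodic in the three variables, and $T\in(0,\infty)$. A velocity $u=(v,w)$ has horizontal part $v=(v_1,v_2)$ and vertical part $w$. The hyper-viscous Navier-Stokes equations read
\begin{equation}\label{eq:NS}
\partial_tu+u\cdot\nabla u+Au+\nabla p=f,\qquad \div u=0,\qquad u(0)=u_0.
\tag{HNS$_A$}
\end{equation}
The hyper-viscous primitive equations, for $v$ even in $z$ and $p$ independent of $z$, read
\begin{equation}\label{eq:PE}
\partial_tv+(v,w(v))\cdot\nabla v+Av+\nabla_Hp=f,\qquad \div_H\bar v=0,\qquad v(0)=v_0,
\tag{HPE$_A$}
\end{equation}
where $\nabla_H=(\partial_x,\partial_y)$, $\div_Hv=\partial_xv_1+\partial_yv_2$, and
\[
\bar v=\frac12\int_{-1}^1v\,dz,\qquad w(v)=-\int_{-1}^z\div_Hv\,d\zeta .
\]
In both systems
\begin{equation}\label{eq:A}
A=-\nu\Delta+\varepsilon(-\Delta)^l\qquad\text{or}\qquad A=-\nu\Delta+\varepsilon(-\Delta_H)^l,
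\end{equation}
with $l>1$, $\nu>0$ and $\varepsilon\ge0$. For the first operator we also allow $\nu=0<\varepsilon$.

\subsection{Function spaces}
We write $\norm{\cdot}$ and $\ip{\cdot}{\cdot}$ for the norm and scalar product of $L^2(\Omega)$. In terms of the Fourier coefficients $\hat g(k)$, $k=(k_H,k_3)\in(2\pi\Z)^2\times\pi\Z$, the periodic Sobolev norms and their horizontal counterparts are
\begin{align*}
\norm{g}_{H^s}^2&=\sum_k(1+|k|^2)^s|\hat g(k)|^2,\\
[g]_s^2&=\sum_k(1+|k_H|^2)^s|\hat g(k)|^2=\int_{-1}^1\norm{g(\cdot,z)}_{H^s(G)}^2\,dz .
\end{align*}
By H\"older's inequality, both are logarithmically convex in $s$. On a $d$-dimensional torus, Sobolev's theorem gives $H^s\hookrightarrow L^p$ for $0\le s<d/2$ and $1/p=1/2-s/d$, and $H^s\hookrightarrow L^\infty$ for $s>d/2$.

The two systems are treated together. The unknown is called $\psi$, and we set
\begin{align*}
X&=L^2_\sigma=\{u\in L^2(\Omega)^3:\div u=0\}, & u(\psi)&=\psi &&\text{for \eqref{eq:NS}},\\
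X&=L^2_{\bar\sigma}=\{v\in L^2(\Omega)^2: v\text{ even in }z,\ \div_H\bar v=0\}, & u(\psi)&=(\psi,w(\psi)) &&\text{for \eqref{eq:PE}},
\end{align*}
with periodic distributional derivatives. Let $X^s=X\cap H^s$ for $s\ge0$, and let $X^{-1}$ be the dual of $X^1$. In both cases $\psi\mapsto u(\psi)$ is linear and bounded from $X^1$ to $L^2(\Omega)^3$, and $u(\psi)$ is periodic and divergence free.

\subsection{Operator domains}
The conditions defining $X$ only relate Fourier coefficients with the same $|k_H|$ and $|k|$. Hence $X$ has an orthonormal basis $(e_j)_{j\ge1}$ of real trigonometric polynomials which are eigenfunctions of both $\Delta$ and $\Delta_H$. Write
\[
-\Delta e_j=\mu_je_j,\qquad Ae_j=a_je_j,\qquad \psi_j=\ip{\psi}{e_j},\qquad
P_N\psi=\sum_{j\le N}\psi_je_j ,
\]
where the basis is ordered so that $\mu_j\nearrow\infty$. The space $V=D(A^{1/2})$ and its dual $V'=D(A^{-1/2})$ carry the norms
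\[
\norm{\psi}_V^2=\norm{\psi}^2+\norm{A^{1/2}\psi}^2=\sum_j(1+a_j)\psi_j^2,\qquad
\norm{f}_{V'}^2=\sum_j\frac{f_j^2}{1+a_j},
\]
and the duality is $\ip{f}{\psi}=\sum_jf_j\psi_j$. Since $1+\mu_j\le C(1+a_j)$, we have $V\hookrightarrow X^1$ and $D(A)\hookrightarrow X^2$. In each of these spaces the $P_N$ are orthogonal projections which converge strongly to the identity.

\subsection{Weak solutions}
Put
\[
b(\psi,\varphi,\chi)=\int_\Omega\big(u(\psi)\cdot\nabla\varphi\big)\cdot\chi .
\]
For trigonometric polynomials in $X$, integration by parts gives
\begin{equation}\label{eq:anti}
b(\psi,\varphi,\chi)=-b(\psi,\chi,\varphi).
\end{equation}
By density this extends to $\psi,\chi\in X^1$ and $\varphi\in X^2$. Indeed, both sides are continuous there, by H\"older's inequality with exponents $(2,6,3)$ and $(2,2,\infty)$, respectively.

\begin{definition}\label{def:weak}
Let $\psi_0\in X$ and $f\in L^2(0,T;V')$. We call $\psi$ a \emph{weak solution} if the following hold.
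\begin{itemize}
\item[(W1)] $\psi\colon[0,T]\to X$ is weakly continuous (hence bounded), $\psi\in L^2(0,T;V)$, and $\psi(0)=\psi_0$.
\item[(W2)] For every $\varphi\in C^1([0,T];V)\cap L^2(0,T;D(A))$ and $t\in(0,T]$,
\begin{multline*}
\ip{\psi(t)}{\varphi(t)}-\ip{\psi_0}{\varphi(0)}\\
=\int_0^t\Big(\ip{\psi}{\partial_t\varphi}-\ip{A^{1/2}\psi}{A^{1/2}\varphi}
-b(\psi,\psi,\varphi)+\ip{f}{\varphi}\Big)d\tau .
\end{multline*}
\item[(W3)] For $s=0$ and almost every $s\in(0,T)$, and for all $t\in[s,T]$,
\begin{equation}\label{eq:EI}
\norm{\psi(t)}^2+2\int_s^t\norm{A^{1/2}\psi}^2d\tau\le\norm{\psi(s)}^2+2\int_s^t\ip{f}{\psi}\,d\tau .
\tag{EI}
\end{equation}
\end{itemize}
\end{definition}

This is the notion of \cite[Definitions 2.1 and 2.2]{Hus}. We have restored the factor $2$ in front of the force, which is misprinted there, and included $s=0$. The latter strengthens the existence statements and does not affect uniqueness, for which (W3) will not be used.

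Since $2\ip{f}{\psi}\le\norm{f}_{V'}^2+\norm{\psi}_V^2$, inequality \eqref{eq:EI} with $s=0$ and Gr\"onwall's inequality give
\begin{equation}\label{eq:apriori}
\norm{\psi(t)}^2+\int_0^t\norm{\psi}_V^2\,d\tau\le e^{2t}\Big(\norm{\psi(0)}^2+\norm{f}^2_{L^2(0,T;V')}\Big).
\end{equation}

\section{Main results}\label{sec:main}

The following two theorems contain \cite[Theorems 3.1 and 3.2]{Hus}, where the exponents are $5/4$ and $2$ for the Navier-Stokes equations and $8/5$ and $2$ for the primitive equations. The limit operator $-\nu\Delta$ is written there with $\nu=1$.

\begin{theorem}[Navier-Stokes equations]\label{thm:NS}
Let $u_0\in L^2_\sigma$, and suppose that
\begin{itemize}
\item[(i)] $A=-\nu\Delta+\varepsilon(-\Delta)^l$ with $l\ge5/4$, $\nu\ge0$, $\varepsilon>0$, or
\item[(ii)] $A=-\nu\Delta+\varepsilon(-\Delta_H)^l$ with $l\ge2$, $\nu>0$, $\varepsilon>0$.
\end{itemize}
Then the following hold.
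\begin{itemize}
\item[(a)] For each $f\in L^2(0,T;V')$, problem \eqref{eq:NS} has exactly one weak solution. It belongs to
\[
L^2(0,T;V)\cap H^1(0,T;V')\cap C([0,T];X)
\]
and satisfies \eqref{eq:EI} with equality for all $0\le s\le t\le T$.
\item[(b)] Fix $\nu>0$, $l$ and $f\in L^2(0,T;X^{-1})$, and let $u^n$ be the solution for $\varepsilon=\varepsilon_n$, where $0<\varepsilon_n\to0$. Then there is a weak solution $u$ of \eqref{eq:NS} with $A=-\nu\Delta$ and data $u_0,f$ such that, along a subsequence,
\[
u^n\to u\quad\text{in }L^2(0,T;H^{1-\delta})\quad\text{for every }\delta\in(0,1].
\]
\end{itemize}
\end{theorem}

\begin{theorem}[Primitive equations]\label{thm:PE}
Let $v_0\in L^2_{\bar\sigma}$, and suppose that
\begin{itemize}
\item[(i)] $A=-\nu\Delta+\varepsilon(-\Delta)^l$ with $l\ge3/2$, $\nu\ge0$, $\varepsilon>0$, or
\item[(ii)] $A=-\nu\Delta+\varepsilon(-\Delta_H)^l$ with $l\ge2$, $\nu>0$, $\varepsilon>0$.
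\end{itemize}
Then the following hold.
\begin{itemize}
\item[(a)] For each $f\in L^2(0,T;V')$, problem \eqref{eq:PE} has exactly one weak solution. It belongs to
\[
L^2(0,T;V)\cap H^1(0,T;V')\cap C([0,T];X)
\]
and satisfies \eqref{eq:EI} with equality for all $0\le s\le t\le T$.
\item[(b)] Fix $\nu>0$, $l$ and $f\in L^2(0,T;X^{-1})$, and let $v^n$ be the solution for $\varepsilon=\varepsilon_n$, where $0<\varepsilon_n\to0$. Then there is a weak solution $v$ of \eqref{eq:PE} with $A=-\nu\Delta$ and data $v_0,f$ such that, along a subsequence,
\[
v^n\to v\quad\text{in }L^2(0,T;H^{1-\delta})\quad\text{for every }\delta\in(0,1].
\]
\end{itemize}
\end{theorem}

\begin{remarks}
\leavevmode
\begin{itemize}
\item[(a)] The solutions in part (a) are unique among all functions satisfying (W1) and (W2). They depend on the data in a locally Lipschitz way, see \eqref{eq:stab}.
\item[(b)] The exponent $8/5$ in \cite{Hus} comes from estimating $\nabla\varphi$ by the isotropic embedding $H^{3/5}(\Omega)\hookrightarrow L^{10/3}(\Omega)$. This spends regularity on vertical integrability, which is not needed because $w$ is bounded in $z$. Using $H^{1/2}(G)\hookrightarrow L^4(G)$ instead leads to $3/2$. We do not claim that $3/2$ is optimal.
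\end{itemize}
\end{remarks}

\section{Proofs}\label{sec:proofs}

\subsection{Some estimates}

\begin{lemma}[Splitting the transport term]\label{lem:split}
Let $(\alpha,\beta,\gamma)$ be a permutation of $(\frac12,\frac12,0)$, and let $\psi,\varphi,\chi\in X^1$. Then
\[
|b(\psi,\varphi,\chi)|\le C\norm{\psi}_{H^1}\norm{\nabla_H\varphi}_{H^{1/2}}\norm{\chi}
+C\,[\psi]_{1+\alpha}\,[\partial_z\varphi]_\beta\,[\chi]_\gamma
\]
whenever the norms on the right are finite.
\end{lemma}

\begin{proof}
Write $u(\psi)=(v,w)$, so that $u(\psi)\cdot\nabla\varphi=v\cdot\nabla_H\varphi+w\,\partial_z\varphi$. The horizontal part contributes at most $\norm{\psi}_{L^6}\norm{\nabla_H\varphi}_{L^3}\norm{\chi}$, and Sobolev's theorem bounds this by the first term.

For the vertical part, recall that $\partial_zw=-\div_Hv$. Moreover, either $w$ is a component of $\psi$, or $w$ vanishes at $z=-1$. In both cases, almost everywhere,
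\[
|w(x,y,z)|\le W(x,y):=\int_{-1}^1\big(|\psi|+|\div_Hv|\big)(x,y,\zeta)\,d\zeta .
\]
Put $p_0=2$ and $p_{1/2}=4$. Then $H^s(G)\hookrightarrow L^{p_s}(G)$ for $s\in\{0,\frac12\}$, and $1/p_\alpha+1/p_\beta+1/p_\gamma=1$. Minkowski's inequality gives $\norm{W}_{L^{p_\alpha}(G)}\le C[\psi]_{1+\alpha}$. By H\"older's inequality on $G$ and the Cauchy-Schwarz inequality in $z$,
\begin{align*}
\int_\Omega|w||\partial_z\varphi||\chi|
&\le\norm{W}_{L^{p_\alpha}(G)}\int_{-1}^1\norm{\partial_z\varphi}_{L^{p_\beta}(G)}\norm{\chi}_{L^{p_\gamma}(G)}\,dz\\
&\le C\,[\psi]_{1+\alpha}\,[\partial_z\varphi]_\beta\,[\chi]_\gamma .\qedhere
\end{align*}
\end{proof}

\begin{lemma}[Estimate on the non-linearity]\label{lem:key}
In all cases of Theorems~\ref{thm:NS} and~\ref{thm:PE}, the form $b$ is bounded on $V\times V\times V$, satisfies \eqref{eq:anti} there, and
\begin{equation}\label{eq:key}
|b(\psi,\varphi,\psi)|\le K\norm{\psi}\,\norm{\psi}_V\norm{\varphi}_V,\qquad\psi,\varphi\in V,
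\end{equation}
with a constant $K$ depending only on $A$.
\end{lemma}

\begin{proof}
In Theorem~\ref{thm:NS}\,(i) we have $V\hookrightarrow H^{5/4}$, and
\[
|b(\psi,\varphi,\chi)|\le\norm{\psi}_{L^{12}}\norm{\nabla\varphi}_{L^{12/5}}\norm{\chi}
\le C\norm{\psi}_{H^{5/4}}\norm{\varphi}_{H^{5/4}}\norm{\chi}.
\]
In Theorem~\ref{thm:PE}\,(i) we have $V\hookrightarrow H^{3/2}$, and Lemma~\ref{lem:split} with $(\alpha,\beta,\gamma)=(\frac12,\frac12,0)$ gives
\[
|b(\psi,\varphi,\chi)|\le C\norm{\psi}_{H^{3/2}}\norm{\varphi}_{H^{3/2}}\norm{\chi}.
\]
In case (ii) of either theorem, $\norm{\varphi}_V$ controls $\norm{\varphi}_{H^1}$ and $[\varphi]_2$. It therefore controls $\norm{\nabla_H\varphi}_{H^{1/2}}$, because $2|k_H|^2(1+|k|^2)^{1/2}\le|k_H|^4+1+|k|^2$. Lemma~\ref{lem:split} with $(\alpha,\beta,\gamma)=(\frac12,0,\frac12)$ gives
\[
|b(\psi,\varphi,\chi)|\le C\big(\norm{\psi}_V\norm{\chi}+[\psi]_{3/2}[\chi]_{1/2}\big)\norm{\varphi}_V ,
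\]
and by logarithmic convexity $[\psi]_{3/2}[\psi]_{1/2}\le[\psi]_0[\psi]_2\le C\norm{\psi}\norm{\psi}_V$.

In each case $b$ is bounded on $V\times V\times V$, so \eqref{eq:anti} extends by density, and $\chi=\psi$ gives \eqref{eq:key}.
\end{proof}

\subsection{Fourier coefficients and compactness}
In this subsection $A$ is any operator from \eqref{eq:A}, with $\varepsilon=0$ included, and $\psi_0\in X$, $f\in L^2(0,T;V')$. By \eqref{eq:anti}, condition (W2) for $\varphi=e_j$ is
\begin{equation}\label{eq:mode}
\psi_j(t)=\psi_j(0)+\int_0^t\big(f_j-a_j\psi_j+b(\psi,e_j,\psi)\big)\,d\tau,\qquad t\in[0,T].
\end{equation}
Under (W1) the integrand lies in $L^2(0,T)$, since
\begin{equation}\label{eq:crude}
|b(\psi,e_j,\psi)|\le\norm{\nabla e_j}_{L^\infty}\norm{u(\psi)}\,\norm{\psi}\le C_j\norm{\psi}_V\norm{\psi}.
\end{equation}

\begin{lemma}[Test functions]\label{lem:test}
If $\psi$ satisfies \textup{(W1)} and \eqref{eq:mode} for all $j$, then it satisfies \textup{(W2)}.
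\end{lemma}

\begin{proof}
Let $\varphi$ be a test function. The product rule for $\psi_j\varphi_j$, summed over $j\le N$, gives (W2) for $P_N\varphi$. The linear terms converge as $N\to\infty$. For the non-linear term, \eqref{eq:anti}, Lemma~\ref{lem:split} with $(\alpha,\beta,\gamma)=(0,\frac12,\frac12)$ and logarithmic convexity give, for almost every time,
\begin{align*}
|b(\psi,\psi,\varphi)|&\le C\norm{\psi}_{H^1}\norm{\psi}_{H^{1/2}}\norm{\varphi}_{H^{3/2}}\\
&\le C\big(\norm{\psi}\,\norm{\varphi}_{H^1}\big)^{1/2}\,\norm{\psi}_{H^1}^{3/2}\norm{\varphi}_{H^2}^{1/2}.
\end{align*}
The bracket is bounded in time, and the remaining product is at most $\norm{\psi}_{H^1}^2+\norm{\varphi}_{H^2}^2\in L^1(0,T)$. The same majorant serves for $P_N\varphi$, and $P_N\varphi\to\varphi$ in $H^2$ for almost every time. Dominated convergence finishes the proof.
\end{proof}

\begin{proposition}[Compactness]\label{prop:comp}
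Let $\psi^n\in C([0,T];X)\cap L^2(0,T;V)$ be such that
\begin{itemize}
\item[(1)] $\psi^n(0)\to\psi_0$ in $X$;
\item[(2)] $\psi^n$ satisfies \eqref{eq:EI} for all $0\le s\le t\le T$;
\item[(3)] for $j\le n$, $\psi^n$ satisfies \eqref{eq:mode} with $a_j$ replaced by a number $a_j^n$, where $a_j^n\to a_j$ as $n\to\infty$.
\end{itemize}
Then a subsequence converges in $L^2(0,T;H^{1-\delta})$, for every $\delta\in(0,1]$, to a weak solution with data $\psi_0,f$.
\end{proposition}

\begin{proof}
By \eqref{eq:apriori}, the sequence is bounded in $C([0,T];X)\cap L^2(0,T;V)$. For fixed $j$, (3) and \eqref{eq:crude} then bound $(\psi_j^n)_{n\ge j}$ in $H^1(0,T)$, so these scalar functions are bounded and equicontinuous. By the Arzel\`a-Ascoli theorem and a diagonal argument, we may assume that $\psi_j^n\to\psi_j$ uniformly on $[0,T]$ for every $j$. In view of the uniform bounds, $\psi=\sum_j\psi_je_j$ satisfies (W1), and
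\begin{equation}\label{eq:weakconv}
\psi^n(t)\rightharpoonup\psi(t)\ \text{ in }X\text{ for every }t,\qquad
\psi^n\rightharpoonup\psi\ \text{ in }L^2(0,T;V).
\end{equation}
For every $N$,
\[
\norm{\psi^n-\psi}_{H^{1-\delta}}^2\le\sum_{j\le N}(1+\mu_j)|\psi_j^n-\psi_j|^2
+(1+\mu_N)^{-\delta}\norm{\psi^n-\psi}_{H^1}^2 .
\]
Integrating in time and letting first $n\to\infty$ and then $N\to\infty$ proves convergence in $L^2(0,T;H^{1-\delta})$.

In particular, in $L^2((0,T)\times\Omega)$ we have $\psi^n\to\psi$ strongly and, by \eqref{eq:weakconv}, $u(\psi^n)\rightharpoonup u(\psi)$ weakly. Hence $\int_0^tb(\psi^n,e_j,\psi^n)\to\int_0^tb(\psi,e_j,\psi)$. So $\psi$ satisfies \eqref{eq:mode} for all $j$, and Lemma~\ref{lem:test} gives (W2).

After passing to a further subsequence, $\psi^n(s)\to\psi(s)$ in $X$ for almost every $s$, and by (1) also for $s=0$. For these $s$ and all $t\ge s$, the right side of \eqref{eq:EI} converges, while the left side is lower semicontinuous under \eqref{eq:weakconv}. This gives (W3).
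\end{proof}

\subsection{Existence, energy equality and uniqueness}

\begin{proof}[Proof of Theorems~\ref{thm:NS}\,(a) and~\ref{thm:PE}\,(a)]
\emph{Existence.} For $\psi^n=\sum_{j\le n}\psi_j^ne_j$ with $\psi^n(0)=P_n\psi_0$, the equations \eqref{eq:mode} with $j\le n$ form a system of ordinary differential equations with polynomial non-linearity and forcing in $L^2(0,T)$. Picard iteration gives a local solution. Multiply the $j$-th differential equation by $\psi_j^n$ and sum over $j$. Since $b(\psi^n,\psi^n,\psi^n)=0$, this yields \eqref{eq:EI} with equality. By \eqref{eq:apriori} the solution stays bounded, so it exists on $[0,T]$. Proposition~\ref{prop:comp} with $a_j^n=a_j$ provides a weak solution.

\emph{Regularity and energy equality.} Let $\psi$ be any function satisfying (W1) and (W2). By \eqref{eq:key} and the boundedness of $\psi$ in $X$,
\[
g:=f-A\psi+b(\psi,\cdot,\psi)\in L^2(0,T;V').
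\]
Equation \eqref{eq:mode} says that $\psi_j'=g_j$ for all $j$. Hence $\psi\in H^1(0,T;V')$ with $\partial_t\psi=g$. Now sum $\psi_j(t)^2-\psi_j(s)^2=2\int_s^tg_j\psi_j$ over $j$. This is legitimate because $\sum_j|g_j\psi_j|\le\norm{g}_{V'}\norm{\psi}_V\in L^1(0,T)$, and it gives
\begin{equation}\label{eq:chain}
\norm{\psi(t)}^2-\norm{\psi(s)}^2=2\int_s^t\ip{\partial_t\psi}{\psi}\,d\tau,\qquad 0\le s\le t\le T.
\end{equation}
As $b(\psi,\psi,\psi)=0$ by Lemma~\ref{lem:key}, this is \eqref{eq:EI} with equality. It also shows that $\norm{\psi(\cdot)}$ is continuous, so the weakly continuous function $\psi$ lies in $C([0,T];X)$.

\emph{Uniqueness.} Let $\tilde\psi$ also satisfy (W1) and (W2), with data $\tilde\psi_0,\tilde f$, and put $d=\psi-\tilde\psi$. The same summation proves \eqref{eq:chain} for $d$. By \eqref{eq:anti},
\[
b(\psi,d,\psi)-b(\tilde\psi,d,\tilde\psi)=b(d,d,\psi)+b(\tilde\psi,d,d)=-b(d,\psi,d).
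\]
Therefore \eqref{eq:key} and Young's inequality give, almost everywhere,
\begin{align*}
\frac{d}{dt}\norm{d}^2+2\norm{d}_V^2
&=2\norm{d}^2-2b(d,\psi,d)+2\ip{f-\tilde f}{d}\\
&\le\norm{d}_V^2+2\big(1+K^2\norm{\psi}_V^2\big)\norm{d}^2+2\norm{f-\tilde f}_{V'}^2 .
\end{align*}
Since $\psi\in L^2(0,T;V)$, Gr\"onwall's inequality yields
\begin{multline}\label{eq:stab}
\norm{d(t)}^2+\int_0^t\norm{d}_V^2\,d\tau\\
\le\Big(\norm{\psi_0-\tilde\psi_0}^2+2\norm{f-\tilde f}_{L^2(0,T;V')}^2\Big)
\exp\Big(2T+2K^2\norm{\psi}_{L^2(0,T;V)}^2\Big).
\end{multline}
For equal data, $d=0$.
\end{proof}

\subsection{Convergence}

\begin{proof}[Proof of Theorems~\ref{thm:NS}\,(b) and~\ref{thm:PE}\,(b)]
Let $A_n$ be the operator with $\varepsilon=\varepsilon_n$, let $a_j^n$ be its eigenvalues, and let $\psi^n$ be the solution from part (a). We apply Proposition~\ref{prop:comp} with $A=-\nu\Delta$, for which $V=X^1$, $V'=X^{-1}$ and $a_j=\nu\mu_j$. Condition (1) holds because $\psi^n(0)=\psi_0$. Condition (2) follows from the energy equality for $A_n$, because $a_j^n\ge a_j$. Condition (3) holds because $a_j^n\to a_j$ for each $j$. The conclusion of the proposition is the assertion.
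\end{proof}

\end{document}
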